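\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\def\dd{\mathrm{d}}
\def\e{\epsilon}
\def\eb{\bar\epsilon}
\def\cb{\bar\chi}
\def\pb{\bar\psi}
\def\G{\Gamma}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\bN{\mathbf{N}}
\def\sE{\mathsf{E}}
\def\sC{\mathsf{C}}
\def\sS{\mathsf{S}}
\def\tr{\mathrm{tr}\,}
\def\wig{\mathrm{wig}}

\title{\bf Fermionic Wigs in Closed Form for\\ Rotating and Charged AdS Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give in closed form the fields that finite supersymmetry transformations generate from an
arbitrary bosonic solution of minimal $N=2$ gauged supergravity in $D=4$ and $D=5$. When the Dirac
parameter and its conjugate act one after the other, the vielbein and the gauge field are exactly
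bilinear in the spinors and the gravitini are at most quintic. The real wig follows from the same
formula by a pointwise change of variables. For every Einstein background, Kerr--$AdS$ included, we
show that the Weyl tensor drops out of this change of variables, up to a Lorentz rotation, and we
resum it with all eight zero modes present. We derive the boundary stress--energy tensor,
supercurrent and $R$--current to all orders. The wig of a neutral black hole carries an $R$--current
linear in the mass, which corrects the published $AdS$--Schwarzschild result.
\end{abstract}

\tableofcontents

\section{Introduction}

A black hole that breaks supersymmetry has fermionic zero modes, generated by the Killing spinors
of the vacuum. Exponentiating the corresponding transformation gives an exact solution of
supergravity, polynomial in the anticommuting parameters. Gentile, Grassi and Mezzalira \cite{GGM}
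named this solution the \emph{wig} and studied it for the planar $AdS$--Schwarzschild black hole of
$N=2$ gauged supergravity in $D=4,5$. All eight supercharges are broken there, so the series runs to
eighth order. They generated it by computer, printed the two sectors with four parameters, and left
the general case in electronic form.

The method goes back to Aichelburg and Embacher \cite{AE}, who found the exact superpartners of the
half--BPS solitons of ungauged $N=2$, $D=4$ supergravity. It has been applied at second order to BPS
black holes in $AdS_5$ \cite{BLS}, to BPS attractors with vector multiplets \cite{attr}, and to the
BTZ black hole \cite{BTZ}. Supershifts of the asymptotically flat Kerr solution were considered in
\cite{Bur}. Each of these works treats one family of backgrounds. To our knowledge no closed
expression is available for a wig with eight zero modes in $D=4,5$, nor any all--order wig for a
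rotating or charged $AdS$ black hole in these dimensions.

In this paper we sum the series for all bosonic solutions at once. We call the bosonic solution the
\emph{seed}. The supersymmetry variation splits into a part containing the Dirac parameter and a part
containing its conjugate, and each part can be integrated exactly. Acting first with a spinor $\theta$
and then with an independent conjugate spinor $\cb$ gives
\begin{equation}
e^a_{\wig}=e^a+\cb\G^a\cD\theta\ ,\qquad A_{\wig}=A+\cb\,\cD\theta\ ,\qquad \psi_{\wig}=\cD\theta\ ,
\label{intro}
\end{equation}
where $\cD$ is the supercovariant derivative of the seed. There are no higher terms, and $\pb_{\wig}$ is
an explicit polynomial of degree five. We call this solution the \emph{chiral wig}.

The chiral wig is complex. The real wig is given by the same expression after a nilpotent
displacement of the point and a redefinition of the spinors. These are fixed by ordinary differential
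equations at each point, which four iterations solve. For Einstein seeds we solve them in terms of
elementary functions. This is possible because a Dirac spinor and its conjugate, being anticommuting,
cannot carry enough spin to couple to the Weyl tensor in these equations.

Two ideas are borrowed. Complex bases in which half of the spinor derivatives become trivial are
familiar from chiral and harmonic superspace \cite{chiral}. Exponential and triangular
parametrizations of $AdS$ supergroups are familiar from supercoset models \cite{coset}. What we add is
the explicit solution for an arbitrary on--shell background, and the proof that the supergroup
factorization survives on any Einstein space.

In sec.~2 we fix the conventions and list the known facts that we use. In sec.~3 we derive the chiral
wig and in sec.~4 the real one. In sec.~5 we apply the formulas to black holes. In sec.~6 we compute
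the boundary currents and compare with \cite{GGM}. The Fierz identities are proved in the appendix.

\section{Minimal $N=2$ Gauged Supergravity in $D=4,5$}

We treat the theories in $D=4$ \cite{FD} and $D=5$ \cite{5d} together. The fields are the vielbein
$e^a$, a Dirac gravitino $\psi$ and the graviphoton $A$. The $AdS$ radius is $1/g$, and we set
\begin{equation}
d=D-1\ ,\qquad n=D-3\ ,\qquad q=-\tfrac12(D-2)\,g\ .
\end{equation}

\subsection{Spinors and Curvatures}

The signature is mostly plus, $a,b,\dots$ are flat bulk indices and $\mu,\nu,\dots$ are boundary
indices. Spinors have four anticommuting components, which commute with the coordinate differentials.
Wedge products are understood. We take $\eb=i\e^\dagger\G^0$, and conjugation reverses the order of
factors, so that
\begin{equation}
(\eb\psi)^*=\pb\e\ ,\qquad (\eb\G^a\psi)^*=-\pb\G^a\e\ .
\label{real}
\end{equation}
To avoid factors of $i$ we use an imaginary gauge field. It is $A=i\mathbb A$ in $D=4$ and
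$A=\frac{2i}{\sqrt3}\mathbb A$ in $D=5$, where the bosonic Lagrangian is
$R+d(d-1)g^2-\mathbb F_{ab}\mathbb F^{ab}$, plus the Chern--Simons term in $D=5$.

The supercovariant spin connection $\omega$ and the field strengths $F_{ab}$, $\rho_{ab}$ are defined by
\begin{align}
\dd e^a+\omega^a{}_be^b&=\pb\G^a\psi\ ,\label{S1}\\
\dd A&=\tfrac12F_{ab}e^ae^b+\pb\psi\ ,\label{S2}\\
\rho\equiv\dd\psi+\cA\psi&=\tfrac12\rho_{ab}e^ae^b\ .\label{S3}
\end{align}
The spinor connection $\cA$ and its partner $\bar\cA$ are
\begin{align}
\cA&=\tfrac14\omega^{ab}\G_{ab}+qA+e^a\Omega_a\ ,&
\Omega_a&=\tfrac g2\G_a+\tfrac1{4n}\G_{abc}F^{bc}-\tfrac12F_{ab}\G^b\ ,\nonumber\\
\bar\cA&=\tfrac14\omega^{ab}\G_{ab}+qA+e^a\bar\Omega_a\ ,&
\bar\Omega_a&=\tfrac g2\G_a+\tfrac1{4n}\G_{abc}F^{bc}+\tfrac12F_{ab}\G^b\ .
\label{conn}
\end{align}
We shall also need the antisymmetric combination
\begin{equation}
\Sigma_{ab}\equiv\G_a\Omega_b-\bar\Omega_b\G_a=g\G_{ab}+F_{ab}+\tfrac1{2n}\G_{abcd}F^{cd}\ .
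\end{equation}

\subsection{Susy Transformations}

To all orders in the fermions the variation is $\delta_\e+\bar\delta_{\eb}$, with
\begin{align}
\delta_\e e^a&=-\pb\G^a\e\ ,&\delta_\e A&=-\pb\e\ ,&\delta_\e\psi&=\cD\e\equiv\dd\e+\cA\e\ ,&\delta_\e\pb&=0\ ,\nonumber\\
\bar\delta_{\eb}e^a&=\eb\G^a\psi\ ,&\bar\delta_{\eb}A&=\eb\psi\ ,&\bar\delta_{\eb}\psi&=0\ ,&\bar\delta_{\eb}\pb&=\dd\eb-\eb\bar\cA\ .
\label{susy}
\end{align}
We rely on three standard facts about these theories \cite{FD,5d,rheo}.
\begin{itemize}
\item[(i)] The transformations (\ref{susy}) map solutions to solutions. This follows from algebraic
identities, so it remains true when barred and unbarred spinors are independent and the bosons have
complex nilpotent parts.
\item[(ii)] The exact gravitino equation is $\G^{abc}\rho_{bc}=0$, or equivalently $\G^a\rho_{ab}=0$.
\item[(iii)] A solution extends to superspace, where (\ref{S1})--(\ref{S3}) and their conjugates hold
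for superforms. On the bundle $P$ of Lorentz and $U(1)$ frames over superspace, $(e,\omega,A,\psi,\pb)$ is a
basis of one--forms, and spacetime fields are pull--backs along a map $x\mapsto Z(x)\in P$. Moving $Z(x)$ with a
velocity whose components in this basis are $(v^a,\lambda^{ab},\beta,\e,\eb)$ produces the covariant
diffeomorphism and the Lorentz, $U(1)$ and supersymmetry transformations with these parameters.
\end{itemize}
For a seed $\Phi_0$ and a field--independent spinor $\e(x)$, the \emph{real wig} is
\begin{equation}
\Phi=\exp(\delta_\e+\bar\delta_{\eb})\,\Phi_0\ .
\label{defwig}
\end{equation}
In secs.~3 and 4 the spinor fields are arbitrary, and so is $g$, including $g=0$.

\subsection{Background Setup and Killing Spinors}

In the applications we set $g=1$ and take for $\e$ a Killing spinor of $AdS$. In the frame
$e^\mu=r\,\dd x^\mu$, $e^r=\dd r/r$ it reads
\begin{equation}
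\e=r^{1/2}\e_-+r^{-1/2}\e_+\ ,\qquad \e_-=\eta_0-x^\mu\G_\mu\eta_1\ ,\qquad\e_+=\eta_1\ ,\qquad
\G_r\e_\pm=\pm\e_\pm\ .
\label{KS}
\end{equation}
The constant spinors $\eta_0$, $\eta_1$ contain the eight zero modes. The seed of \cite{GGM} is
\begin{equation}
\dd s^2=-h^2\dd t^2+\frac{\dd r^2}{h^2}+r^2\dd\vec x^{\,2}\ ,\qquad h^2=r^2+\frac{\mu}{r^{d-2}}\ ,
\label{BH}
\end{equation}
which has a horizon for $\mu<0$.

\section{The Chiral Wig}

\subsection{Variation of the Curvatures}

We first compute the action of $\bar\delta\equiv\bar\delta_{\cb}$ on $\omega$, $F_{ab}$ and $\rho_{ab}$, for
any solution. Define
\begin{equation}
\nu^a=\cb\G^a\psi\ ,\qquad f_{ab}=\cb\rho_{ab}\ ,\qquad
\Theta_{abc}=\tfrac12\cb\left(\G_a\rho_{bc}-\G_b\rho_{ac}-\G_c\rho_{ab}\right)\ .
\label{bil}
\end{equation}
A superscript $f$ on $\Omega$, $\bar\Omega$ or $\Sigma$ means that $g$ is replaced by $0$ and $F_{ab}$ by $f_{ab}$.

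When we vary (\ref{S1}) the derivatives of $\cb$ cancel. Eliminating $\dd\psi$ with (\ref{S3}) leaves
\begin{equation}
\bar\delta\omega_{ab}\,e^b=-\cb\G_a\rho+e^b\,\cb\Sigma_{ab}\psi\ .
\end{equation}
Since $\Theta_{abc}-\Theta_{acb}=\cb\G_a\rho_{bc}$, the unique solution is
\begin{equation}
\bar\delta\omega_{ab}=\Theta_{abc}e^c-\cb\Sigma_{ab}\psi\ .
\label{dom}
\end{equation}
In the same way (\ref{S2}) gives
\begin{equation}
\tfrac12\bar\delta F_{ab}\,e^ae^b+F_{ab}e^a\nu^b=\cb\rho+e^a\,\cb(\bar\Omega_a-\Omega_a)\psi\ .
\end{equation}
The last terms on the two sides are equal, hence
\begin{equation}
\bar\delta F_{ab}=f_{ab}\ .
\label{dF}
\end{equation}
Finally we vary (\ref{S3}), using $\bar\delta\psi=0$, (\ref{dom}) and (\ref{dF}):
\begin{align}
\tfrac12\bar\delta\rho_{ab}\,e^ae^b={}&
\left[-\tfrac14(\cb\Sigma_{ab}\psi)\G^{ab}+q\,\cb\psi+\nu^a\Omega_a\right]\psi\nonumber\\
&+e^c\left[\tfrac14\Theta_{abc}\G^{ab}+\Omega^f_c-\rho_{cb}\,\cb\G^b\right]\psi\ .
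\label{drho}
\end{align}
In the appendix we show that the first line vanishes identically and that the second bracket vanishes
by (ii). Therefore
\begin{equation}
\bar\delta\rho_{ab}=0\ ,
\end{equation}
and the three quantities (\ref{bil}) are invariant under $\bar\delta$.

\subsection{Complete Solution}

Start from a seed and act with $\exp\delta_\theta$. Along this flow $\pb$ stays zero, so $e$, $A$,
$\omega$ and $F$ do not change. The exact outcome is
\begin{equation}
\psi=\cD\theta\ ,\qquad \rho_{ab}=\mathcal R_{ab}\theta\ ,\qquad
\tfrac12\mathcal R_{ab}e^ae^b\equiv\dd\cA+\cA\cA\ .
\label{step1}
\end{equation}
Now act with $\exp(t\bar\delta_{\cb})$. The fields $\psi$ and $\rho_{ab}$ are constant in $t$. Then
(\ref{susy}), (\ref{dF}) and (\ref{dom}) integrate in turn to
\begin{align}
e^a(t)&=e^a+t\nu^a\ ,\qquad A(t)=A+t\,\cb\psi\ ,\qquad F_{ab}(t)=F_{ab}+tf_{ab}\ ,\nonumber\\
\omega_{ab}(t)&=\omega_{ab}+t\,\omega^{(1)}_{ab}+\tfrac12t^2\omega^{(2)}_{ab}\ ,
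\label{flow}
\end{align}
where
\begin{equation}
\omega^{(1)}_{ab}=\Theta_{abc}e^c-\cb\Sigma_{ab}\psi\ ,\qquad
\omega^{(2)}_{ab}=\Theta_{abc}\nu^c-\cb\Sigma^f_{ab}\psi\ .
\end{equation}
It follows that $\bar\cA(t)=\bar\cA+tM_1+t^2M_2$, with
\begin{equation}
M_1=\tfrac14\omega^{(1)}_{ab}\G^{ab}+q\,\cb\psi+\nu^a\bar\Omega_a+e^a\bar\Omega^f_a\ ,\qquad
M_2=\tfrac18\omega^{(2)}_{ab}\G^{ab}+\nu^a\bar\Omega^f_a\ .
\end{equation}
The remaining equation is $\partial_t\pb=\dd\cb-\cb\bar\cA(t)$, whose right--hand side is now known.
Integrating to $t=1$ we obtain the following.

\medskip\noindent{\bf Result 1.} {\it For every bosonic solution in $D=4$ or $D=5$ and all
anticommuting spinor fields $\theta$, $\cb$, the configuration
\begin{align}
e^a_{\wig}&=e^a+\cb\G^a\cD\theta\ ,&A_{\wig}&=A+\cb\,\cD\theta\ ,\nonumber\\
\psi_{\wig}&=\cD\theta\ ,&\pb_{\wig}&=\dd\cb-\cb\left(\bar\cA+\tfrac12M_1+\tfrac13M_2\right)
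\label{wig}
\end{align}
solves the complete field equations. Its spin connection is $\omega+\omega^{(1)}+\frac12\omega^{(2)}$.
All right--hand sides are evaluated on the seed, with $\psi$ and $\rho_{ab}$ given by (\ref{step1}).}

\medskip
No symmetry of the seed was used. The result covers Kerr--Newman--$AdS$ and the charged rotating black
holes of $D=5$, whether BPS or not, and also time--dependent solutions.

\section{The Real Wig}

\subsection{Reduction to a Point}

Let $p$ be a spacetime point together with a Lorentz and $U(1)$ frame, possibly displaced by a
nilpotent amount. Flowing from $p$ first along $\theta$ and then along $\cb$ defines coordinates
$(p,\theta,\cb)$ on $P$. Result 1 holds for arbitrary functions $p(x)$, $\theta(x)$, $\cb(x)$ and is linear
in their differentials. It is therefore the expression of the basis one--forms of $P$ in these
coordinates.

By (iii), the real wig is obtained by moving each point for a unit time $s$ with velocity
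$(0,0,0,\e,\eb)$. Let $v^a$, $\lambda^{ab}$, $\beta$ be the contractions of $\dot p$ with the one--forms
$e^a$, $\omega^{ab}$, $A$ of the seed. Contracting (\ref{flow}) at $t=1$ with the velocity, and setting
the bosonic components to zero, gives
\begin{equation}
v^a=-\cb\G^a\e\ ,\qquad\beta=-\cb\e\ ,\qquad
\lambda_{ab}=\cb\left(\Sigma_{ab}+\tfrac12\Sigma^f_{ab}\right)\e-\tfrac12\Theta_{abc}v^c\ .
\label{ode1}
\end{equation}
The two fermionic components give
\begin{align}
\dot\theta={}&\e-\left(\tfrac14\lambda_{ab}\G^{ab}+q\beta+v^a\Omega_a\right)\theta\ ,\nonumber\\
\dot{\cb}={}&\eb+\cb\Big[\tfrac14\left(\tfrac12\cb\Sigma_{ab}\e+\tfrac13\cb\Sigma^f_{ab}\e
-\tfrac16\Theta_{abc}v^c\right)\G^{ab}+\tfrac12q\beta
+v^a\left(\tfrac12\bar\Omega_a+\tfrac16\bar\Omega^f_a\right)\Big]\ .
\label{ode2}
\end{align}
Here $F_{ab}$ and $\mathcal R_{ab}$ are evaluated at $p(s)$, and $\theta=\cb=0$ at $s=0$.

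For any seed, the real wig is thus (\ref{wig}) evaluated on the solution of
(\ref{ode1})--(\ref{ode2}) at $s=1$. These equations contain no spacetime derivative of $\e$. Each
iteration fixes two more orders in the eight components of $\e(x)$, $\eb(x)$, so the solution is unique
and is reached in four iterations. We now resum it for Einstein seeds, by which we mean $A=0$ and
$R_{ab}=-d\,g^2\eta_{ab}$.

\subsection{Solution for $AdS$}

For pure $AdS$, $P$ is locally the supergroup $SU(2,2|1)$ or $OSp(2|4)$. In $D=4$ let $C$ be the
antisymmetric matrix for which $C\G_a$ and $C\G_{ab}$ are symmetric, and define $\e^c$ by
$\e^{cT}C=\eb$. We collect the spinors in matrices:
\begin{align}
D=5:&\qquad\sE=\e\ ,&\bar\sE&=\eb\ ,&\sigma&=1\ ,\nonumber\\
D=4:&\qquad\sE=(\e,\ \e^c)\ ,&\bar\sE&=\begin{pmatrix}\eb\\ \e^TC\end{pmatrix},&\sigma&=\mathrm{diag}(1,-1)\ .
\end{align}
Let $\Psi$, $\bar\Psi$ be built in the same way from $\psi$, $\pb$. The Maurer--Cartan form is
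\begin{equation}
Z^{-1}\dd Z=\begin{pmatrix}\frac14\omega^{ab}\G_{ab}+\frac g2e^a\G_a+\frac{n-1}2gA&\Psi\\[2pt]
-ng\bar\Psi&ngA\,\sigma\end{pmatrix}.
\end{equation}
Indeed, after a Fierz expansion of $\Psi\bar\Psi$, its flatness is (\ref{S1})--(\ref{S3}) with
$F_{ab}=\rho_{ab}=0$, together with $R^{ab}=-g^2e^ae^b-g\pb\G^{ab}\psi$.

Flows are now right multiplications. The real one is generated by
\begin{equation}
X(\e,\eb)=\begin{pmatrix}0&\sE\\-ng\bar\sE&0\end{pmatrix},\qquad
e^X=\begin{pmatrix}*&\sE\,\sS\\-ng\,\sS\,\bar\sE&\sC\end{pmatrix},
\end{equation}
where we do not need the upper left block, and
\begin{equation}
\bN=-ng\,\bar\sE\sE\ ,\qquad\sC(\bN)=\cosh\sqrt\bN\ ,\qquad\sS(\bN)=\frac{\sinh\sqrt\bN}{\sqrt\bN}\ .
\end{equation}
The matrix $\bN$ is nilpotent, so these functions are polynomials.

The coordinates of sec.~4.1 correspond to the factorization
\begin{equation}
e^{X(\e,\eb)}=\mathrm{diag}\left(U,\ e^{ng\alpha\sigma}\right)e^{X(\theta,0)}\,e^{X(0,\cb)}\ ,\qquad
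\alpha=\int_0^1\beta\,\dd s\ .
\end{equation}
Let the label $1$ denote the first non--spinorial row or column. Comparing that row and that column on
the two sides, we find
\begin{equation}
e^{ng\alpha}=\sC_{11}\ ,\qquad \sC_{11}\,\cb=(\sS\bar\sE)_1\ ,\qquad U\theta=(\sE\sS)_1\ .
\end{equation}
It remains to find $U$. Set
\begin{equation}
K^a=\eb\G^a\e\ ,\qquad K^{ab}=\eb\G^{ab}\e\ .
\end{equation}
The value of $\cb$ at time $s$ follows by rescaling $\e,\eb$ by $s$. In $D=4$ we have
$\e^TC\G^a\e=\e^TC\G^{ab}\e=0$. In both dimensions, then, (\ref{ode1}) reduces to
\begin{equation}
(v^a,\lambda^{ab})=y(s)\,(-K^a,\ gK^{ab})\ ,\qquad y(s)=\frac{s\,\sS(s^2\bN)_{11}}{\sC(s^2\bN)_{11}}\ .
\label{vel}
\end{equation}
The direction of this velocity is fixed, so only $\tau=\int_0^1y\,\dd s$ matters. A Fierz expansion gives
\begin{equation}
U=\exp\left(\tfrac g4\tau K^{ab}\G_{ab}-\tfrac g2\tau K^a\G_a+\tfrac{n-1}2g\alpha\right)
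=\exp\left(ng\tau\,\sE\sigma\bar\sE\right)\ ,
\end{equation}
where in $D=5$ we used $\alpha=-\tau\eb\e$. Hence $U^{-1}\sE=\sE\,e^{\tau\sigma\bN}$, and
\begin{equation}
\theta=\left(\sE\,e^{\tau\sigma\bN}\sS\right)_1\ ,\qquad
\cb=\frac{(\sS\bar\sE)_1}{\sC_{11}}\ ,\qquad \alpha=\frac{\ln\sC_{11}}{ng}\ .
\label{gauss}
\end{equation}

In $D=5$ the matrix $\bN$ is the single bilinear $N=-2g\,\eb\e$, and
\begin{equation}
\theta=\frac{\sinh2\sqrt N}{2\sqrt N}\,\e\ ,\qquad\cb=\frac{\tanh\sqrt N}{\sqrt N}\,\eb\ ,\qquad
\tau=\frac{\ln\cosh\sqrt N}{N}\ .
\label{g5}
\end{equation}
In $D=4$ the two diagonal entries of $\bN$ are equal, so the $11$ entry of a function of $\bN$ is
its average over the formal eigenvalues $N_\pm$. With $z_\pm=\frac12(\sqrt{N_+}\pm\sqrt{N_-})$,
\begin{equation}
y=\frac{z_+\tanh sz_+-z_-\tanh sz_-}{z_+^2-z_-^2}\ ,\qquad
\tau=\frac{\ln\cosh z_+-\ln\cosh z_-}{z_+^2-z_-^2}\ .
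\label{g4}
\end{equation}
These are polynomials in $\tr\bN$ and $\det\bN$. Everything is polynomial in $g$, and $g=0$ gives
$\theta=\e$, $\cb=\eb$, $\tau=\frac12$.

\subsection{Solution for Einstein Spaces}

For an Einstein seed $\mathcal R_{ab}=\frac14W_{abcd}\G^{cd}$, where $W$ is the Weyl tensor. Equations
(\ref{ode1})--(\ref{ode2}) differ from those of $AdS$ only through $\Theta$ and $f$, which are linear in
$W$. The following observation disposes of these terms.

\medskip\noindent{\bf Lemma.} {\it A Lorentz--covariant spinor that is linear in $W$ and polynomial in the
anticommuting $\e$, $\eb$ vanishes identically.}

\medskip
To prove it, complexify the Lorentz algebra and take the Cartan generators $J_{12}$, $J_{34}$. In
both dimensions $\e$ and $\eb$ have weights $(\pm\frac12,\pm\frac12)$. Each of
$H_\pm=J_{12}\pm J_{34}$ therefore has eigenvalues $1,0,0,-1$ on a spinor. A component of $\e$ or $\eb$
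appears at most once in a monomial, so $|H_\pm|\le2$ on polynomials, and $|H_\pm|\le3$ once a free spinor
index is added. A non--zero covariant would embed an irreducible part of the Weyl representation in this
space. But those parts have highest weight $(2,2)$ in $D=5$ and $(2,\pm2)$ in $D=4$, so they contain a
vector with $H_+=4$ or $H_-=4$. This proves the lemma. As a polynomial identity, it also holds when $W$
has even nilpotent components.

Now insert the $AdS$ functions $\theta(s)$, $\cb(s)$ in (\ref{ode2}). They are covariant polynomials in
$\e$, $\eb$. By the lemma every term containing $W$ vanishes, wherever $W$ is evaluated. So the same
functions solve (\ref{ode2}) on any Einstein space.

In (\ref{ode1}), $v^a$ and $\beta$ are then unchanged, while $\lambda^{ab}$ acquires a term
$\lambda_W^{ab}$ linear in $W$. By the lemma again,
\begin{equation}
\lambda_W^{ab}\G_{ab}\,\e=0\ ,\qquad \eb\,\lambda_W^{ab}\G_{ab}=0\ .
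\end{equation}
The Lorentz rotation defined by $\Lambda^{-1}\dot\Lambda=\lambda_W$, $\Lambda(0)=1$ therefore fixes $\e$
and $\eb$, and with them $\theta$, $\cb$, $K^a$ and $K^{ab}$. If we write $p=\tilde p\,\Lambda$, the frame
$\tilde p$ moves with the velocity (\ref{vel}). The fields (\ref{wig}) evaluated at $p$ and at $\tilde p$
differ only by the overall rotation $\Lambda$.

The motion of $\tilde p$ is a bosonic gauge transformation of the seed. Its generator is
\begin{equation}
\delta_be^a=-\nabla(\tau K^a)-g\tau K^a{}_be^b\ ,\qquad
\delta_b\omega^{ab}=g\nabla(\tau K^{ab})-\tau K^cR^{ab}{}_{cd}\,e^d\ ,
\label{db}
\end{equation}
where $\nabla$ is the Lorentz--covariant differential and the flat components $\tau K^a$, $\tau K^{ab}$
are held fixed. We have reached the following.

\medskip\noindent{\bf Result 2.} {\it For every Einstein seed in $D=4$ or $D=5$ and every spinor field
$\e$, the real wig (\ref{defwig}) equals, up to a nilpotent local Lorentz rotation, the solution
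(\ref{wig}) with the spinors (\ref{gauss}), evaluated on the displaced seed
\begin{equation}
(\tilde e,\tilde\omega)=\sum_{j=0}^4\frac{\delta_b^{\,j}}{j!}\,(e,\omega)\ ,\qquad\tilde A=\dd\alpha\ .
\end{equation}
In particular its metric and gauge field are exactly
\begin{equation}
\dd s^2=\eta_{ab}\big(\tilde e^a+\cb\G^a\tilde\cD\theta\big)\big(\tilde e^b+\cb\G^b\tilde\cD\theta\big)\ ,
\qquad A_{\wig}=\dd\alpha+\cb\,\tilde\cD\theta\ ,
\label{realwig}
\end{equation}
with $\tau$ given by (\ref{g5}) or (\ref{g4}).}

\section{Results for Black Holes}

From here on $g=1$ and $\e$ is an $AdS$ Killing spinor. Then $\bN$, $\tau$ and $\alpha$ are constant,
and $\theta$, $\cb$ are again Killing spinors of $AdS$.

\subsection{Kerr--$AdS$ and $AdS$--Schwarzschild with Eight Zero Modes}

The Kerr--$AdS$ metrics, with arbitrary rotation parameters, have the Kerr--Schild form \cite{GLPP}
\begin{equation}
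e^a=\mathring e^a+\tfrac12\gamma^a{}_b\,\mathring e^b\ ,\qquad\gamma_{ab}=\phi\,\ell_a\ell_b\ .
\end{equation}
A ring denotes pure $AdS$, $\ell$ is null and geodesic, and $\phi$ is proportional to the mass. The metric
(\ref{BH}) is also of this type, with $\ell$ the differential of the advanced time and $\phi=-\mu/r^{d-2}$.
As usual for such metrics, the spin connection is linear in $\gamma$:
\begin{equation}
\omega_{ab}=\mathring\omega_{ab}+\tfrac12\big(\mathring\nabla_b\gamma_{ac}-\mathring\nabla_a\gamma_{bc}\big)\mathring e^c\ .
\end{equation}
The quadratic term in the torsion vanishes because $(\omega-\mathring\omega)_{ab}\ell^b$ is proportional
to the one--form $\ell$. For an $AdS$ Killing spinor we then have
\begin{equation}
\cD\theta=\tfrac14\big(\mathring\nabla_b\gamma_{ac}\,\G^{ab}+\gamma_{ac}\G^a\big)\theta\;\mathring e^c\ .
\end{equation}
Inserted in (\ref{wig}), this gives the complete chiral wig. Its vielbein, its gauge field and $\psi$ are
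exactly linear in the mass.

The real wig is (\ref{realwig}). It is smooth wherever the seed frame and $\e$ are smooth. With $\ell$
ingoing, the wig is therefore regular across the future horizon, to all orders.

\subsection{$AdS$--Schwarzschild with $\eta_1=0$ and $\eta_0\ne0$}

This case provides a test of Result 2 and can be compared with \cite{GGM}. We use the static frame
$e^0=h\,\dd t$, $e^i=r\,\dd x^i$, $e^r=\dd r/h$, in which
\begin{equation}
\omega^{\mu r}=\big((1-\Delta)e\big)^\mu\ ,\qquad\Delta=\mathrm{diag}(\Delta_t,\Delta_x,\dots,\Delta_x)\ ,
\qquad\Delta_t=1-h'\ ,\quad\Delta_x=1-\frac hr\ .
\end{equation}
Here $\e=r^{1/2}\eta_0$, so $\bN=0$, $\tau=\frac12$, $\alpha=0$ and
\begin{equation}
\cD\e=\tfrac12\left[(\Delta e)^\mu\G_\mu-\Delta_xe^r\right]\e\ ,\qquad
K^\mu=-K^{\mu r}=r\,k^\mu\ ,\qquad k^\mu=\bar\eta_0\G^\mu\eta_0\ .
\end{equation}
Bilinears with an even number of boundary gamma matrices vanish. There is only one quartic monomial
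in $\eta_0$, $\bar\eta_0$, and it is a boundary scalar. Hence $K^\sigma\,\eb\G^{\mu\nu\rho}\e$ is totally
antisymmetric, and
\begin{equation}
K^\mu K^\nu=\kappa\,\eta^{\mu\nu}\ ,\qquad\kappa=r^2k^2/d\ .
\end{equation}

The displacement has total parameters $v^\mu=\lambda^{\mu r}=-\frac12K^\mu$. Relative to the static frame,
the moving frame turns by $(\Delta v)^\mu$ in the $(\mu,r)$ planes. This produces a proper radial
displacement $-\frac12v\cdot\Delta v=-\frac\kappa8\tr\Delta$. Referred to the static frame at the displaced
point, the ingredients of (\ref{realwig}) are
\begin{align}
\tilde e^\mu&=e^\mu-\tfrac12\big((\Delta-\Delta_x)K\big)^\mu e^r-\tfrac\kappa8\tr\Delta\,\big((1-\Delta)e\big)^\mu\ ,&
\theta&=\e+\tfrac14(\Delta K)^\mu\G_\mu\e\ ,\nonumber\\
\tilde e^r&=e^r-\tfrac18\dd(\kappa\,\tr\Delta)\ ,&
\cb&=\eb-\tfrac14(\Delta K)^\mu\,\eb\G_\mu\ .
\end{align}
Substituting, we find
\begin{align}
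e^\mu_{\wig}&=e^\mu-\tfrac12(\Delta K)^\mu e^r+\tfrac\kappa8\tr\Delta\,\big((1-\Delta)e\big)^\mu\ ,\nonumber\\
e^r_{\wig}&=\left(1-\tfrac\kappa8\tr\Delta^2+\tfrac\kappa8\mathcal E\right)e^r+\tfrac12K\cdot\Delta e\ ,\nonumber\\
A_{\wig}&=\tfrac12K\cdot\Delta e+\tfrac\kappa4\mathcal E\,e^r\ ,\qquad\qquad
\mathcal E\equiv h\,\tr\Delta'+2\,\tr\Delta-\tr\Delta^2\ .
\end{align}
Now $A_{\wig}$ must be imaginary, while $\kappa$ is real. Result 2 thus requires $\mathcal E=0$, and
this is precisely the Einstein equation $R_{rr}=-d$ of the seed. The complete metric and gauge field, in both
dimensions, are
\begin{align}
\dd s^2&=\frac{\dd r^2}{h^2}-h^2\Big[1+\frac\kappa4\big(h'\,\tr\Delta+\Delta_t^2\big)\Big]\dd t^2
+r^2\Big[1+\frac\kappa4\Big(\frac hr\,\tr\Delta+\Delta_x^2\Big)\Big]\dd\vec x^{\,2}\ ,\nonumber\\
A_{\wig}&=\frac r2\left[h(1-h')\,k_0\,\dd t+(r-h)\,k_i\,\dd x^i\right]\ .
\label{Qwig}
\end{align}
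Since $\tr\Delta=O(\mu^2)$, the metric is corrected only at order $\mu^2$. The gauge field appears
already at order $\mu$.

\section{Boundary Stress--Energy Tensor and Currents}

We consider any Einstein seed with a flat boundary metric and keep all eight zero modes. This includes
Kerr--$AdS$ in a Poincar\'e patch and the metrics of the fluid/gravity correspondence \cite{BHMR}. In
Fefferman--Graham gauge, with $e^r=\dd r/r$, the boundary data are defined by
\begin{equation}
e^\mu=r\,\dd x^\mu+\frac{T^\mu{}_\nu\,\dd x^\nu}{d\,r^{d-1}}+\dots\ ,\qquad
\psi=\frac{S_\mu\dd x^\mu}{r^{d-3/2}}+\dots\ ,\qquad A=\frac{J_\mu\dd x^\mu}{r^{d-2}}+\dots\ .
\label{FG}
\end{equation}
For $8\pi G=1$, $T_{\mu\nu}$ is the renormalized Brown--York tensor, and it is conserved and traceless
\cite{holo}. Up to normalization, $S_\mu$ and $J_\mu$ are the supercurrent and the $R$--current.

\subsection{General Formula}

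Only terms linear in the seed tensor $T$ contribute. In an orthonormal frame each power of $T$ comes with
$r^{-d}$, and derivatives do not worsen the fall--off. The only growing quantities are the four
anticommuting components of $r^{1/2}\e_-$ and $r^{1/2}\eb_-$. A product of spinors therefore grows at
most as $r^2$, or as $r^{3/2}$ if it is odd. Terms non--linear in $T$ are thus $O(r^{2-2d})$, which for
$d\geq3$ lies beyond (\ref{FG}). By the same counting, gauge parameters linear in $T$ are $O(r^{2-d})$ if
bosonic and $O(r^{3/2-d})$ if fermionic. They act trivially at the boundary and leave the data unchanged.

On pure $AdS$ the transformation (\ref{db}) vanishes, because $K^a$ is a Killing vector and $K^{ab}$ is its
compensating rotation. On the term linear in $T$ it acts as that isometry, up to gauge transformations
of the kind just described. The displaced seed therefore has the stress tensor
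\begin{equation}
\tilde T=e^{-\tau\cL_\xi}\,T\ ,\qquad\xi^\mu=\eb_-\G^\mu\e_-\ ,
\label{Tt}
\end{equation}
where a conformal Killing vector acts by
\begin{equation}
\cL_\xi T_{\mu\nu}=\xi\cdot\partial\,T_{\mu\nu}+2T_{\rho(\mu}\partial_{\nu)}\xi^\rho
+\tfrac{d-2}d(\partial\cdot\xi)\,T_{\mu\nu}\ .
\end{equation}

Next we evaluate (\ref{wig}) on this seed. To the order needed, its spin connection is
\begin{equation}
\omega^{\mu r}=e^\mu-r^{1-d}\,\tilde T^\mu{}_\nu\dd x^\nu\ ,\qquad
\omega_{\mu\nu}=\frac1{d\,r^d}\big(\partial_\nu\tilde T_{\mu\rho}-\partial_\mu\tilde T_{\nu\rho}\big)\dd x^\rho\ .
\end{equation}
We decompose $\theta$ and $\cb$ as in (\ref{KS}), so that $\partial_\mu\theta_-=-\G_\mu\theta_+$ and
$\partial_\mu\cb_-=\cb_+\G_\mu$, and we introduce
\begin{equation}
k^\mu=\cb_-\G^\mu\theta_-\ ,\qquad k^{\mu\nu\rho}=\cb_-\G^{\mu\nu\rho}\theta_-\ ,\qquad
Q_{\mu\nu}=\cb_+\G_{\mu\nu}\theta_--\cb_-\G_{\mu\nu}\theta_+\ .
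\end{equation}
The gravitino is $\psi=r^{3/2-d}(S_\mu+r^{-1}\hat S_\mu+\dots)\dd x^\mu$, with
\begin{equation}
S_\mu=\tfrac12\tilde T_{\mu\rho}\G^\rho\theta_-\ ,\qquad
\hat S_\mu=\left(\tfrac1d-\tfrac12\right)\tilde T_{\mu\rho}\G^\rho\theta_+
+\tfrac1{2d}\partial_\sigma\tilde T_{\mu\rho}\G^{\rho\sigma}\theta_-\ .
\end{equation}
The gauge field $\cb\psi$ gives $J_\mu=\cb_-S_\mu$. The metric changes by
\begin{equation}
r^{1-d}\,\tilde T_{\mu\rho}k^\rho\,\dd r\,\dd x^\mu
+2r^{2-d}\big(\cb_-\G_\nu\hat S_\mu+\cb_+\G_\nu S_\mu\big)\dd x^\mu\dd x^\nu+\dots\ .
\end{equation}
The shift $x^\mu\to x^\mu+\tilde T^\mu{}_\rho k^\rho/(2d\,r^d)$ removes the first term and restores the gauge
(\ref{FG}). The stress tensor then changes by
\begin{equation}
\delta T_{\mu\nu}=d\,\big(\cb_-\G_{(\nu}\hat S_{\mu)}+\cb_+\G_{(\nu}S_{\mu)}\big)
+\tfrac12\partial_{(\mu}\big(\tilde T_{\nu)\rho}k^\rho\big)\ .
\end{equation}
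We expand the products of gamma matrices and use
$\partial_\nu k_\rho=\cb_+\G_\nu\G_\rho\theta_--\cb_-\G_\rho\G_\nu\theta_+$. The terms
$k^\rho\partial_{(\mu}\tilde T_{\nu)\rho}$ cancel, and we are left with $\delta T=(\frac12\cL_k+\cO)\tilde T$, where
\begin{equation}
(\cO T)_{\mu\nu}=\tfrac12(\cb\theta)\,T_{\mu\nu}+\tfrac{d-1}2\,Q_{(\mu}{}^\rho\,T_{\nu)\rho}
+\tfrac12k_{(\mu}{}^{\rho\sigma}\partial_{|\sigma|}T_{\nu)\rho}\ .
\end{equation}

\medskip\noindent{\bf Result 3.} {\it To all orders in the eight zero modes, the boundary data of the real wig are
\begin{equation}
T^{\wig}=\left(1+\tfrac12\cL_k+\cO\right)\tilde T\ ,\qquad
S_\mu=\tfrac12\tilde T_{\mu\nu}\G^\nu\theta_-\ ,\qquad J_\mu=\tfrac12\tilde T_{\mu\nu}k^\nu\ ,
\label{bdry}
\end{equation}
with $\tilde T$ given by (\ref{Tt}) and $\theta$, $\cb$ by (\ref{gauss}).}

\medskip
This is the finite form, for an initial state with $S=J=0$, of the transformations of the supercurrent
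multiplet \cite{FZ}.

\subsection{Stress--Energy Tensor for $AdS_5$}

By (\ref{g5}), each bilinear in $\cb$, $\theta$ is $\zeta=\sinh^2\!\sqrt N/N$ times the same bilinear in
$\eb$, $\e$. Thus $k=\zeta\xi$ and $\cO=\zeta\cO_0$, where $\cO_0$ is built from $\eb$, $\e$. The operator
$\cO_0$ is real and $\cL_\xi$ is imaginary. Since $T^{\wig}$ is real and $J$ is imaginary, (\ref{bdry}) can be
written as
\begin{align}
T^{\wig}&=\left[(1+\zeta\cO_0)\cosh(\tau\cL_\xi)-\tfrac12\zeta\,\cL_\xi\sinh(\tau\cL_\xi)\right]T\ ,\nonumber\\
J_\mu&=\tfrac12\zeta\,\xi^\nu\cosh(\tau\cL_\xi)\,T_{\mu\nu}\ .
\end{align}

There is an all--order check. The flow along $\xi$ preserves the conformal charge associated with $\xi$.
When that charge is finite, (\ref{bdry}) says that the $R$--charge of the wig is proportional to $\zeta$
times its value on the seed. The supergroup predicts the same. If $Y\in su(2,2)$ collects the charges of
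the seed, the $U(1)$ entry of $e^{-X}\mathrm{diag}(Y,0)\,e^X$ is $2\zeta\,\eb Y\e$.

\subsection{The Black Brane and Comparison with Earlier Work}

For the seed (\ref{BH}) one inserts in (\ref{bdry}) the constant tensor
$T_{\mu\nu}=-\frac\mu2(d\,u_\mu u_\nu+\eta_{\mu\nu})$. At first order in the bilinears the outcome is again a
perfect fluid, with
\begin{align}
\mu&\to\left(1+\tfrac12\eb\e\right)\mu\ ,\qquad\qquad u_\mu\to u_\mu+\tfrac{d-1}4\,Q_{\mu\nu}u^\nu\ ,\nonumber\\
Q_{\mu\nu}&=\bar\eta_1\G_{\mu\nu}\eta_0-\bar\eta_0\G_{\mu\nu}\eta_1-2x^\rho\,\bar\eta_1\G_{\mu\nu\rho}\eta_1\ .
\end{align}
The mixed bilinears shift the temperature and boost the fluid, while those in $\eta_1$ alone set it in
rigid rotation. For $\eta_1=0$ the stress tensor is not corrected at all, as stated in \cite{GGM}.

We differ from the printed formulas of \cite{GGM} in the bulk metric, in the stress tensor for
$\eta_1\neq0$, and in the gauge field, which is there reported to vanish at order $\mu$. The superalgebra
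shows that it cannot vanish. The supercharges carry $R$--charge and anticommute to the momentum, so the second
variation of the $R$--charge is proportional to $k^\mu P_\mu$. An $R$--charge shift was also found for
BPS black holes in \cite{BLS}.

The first--order terms of \cite{GGM} can be identified. The Lie derivative of (\ref{BH}) along a vector with flat
components $r\,c^\mu$, with $c^\mu$ constant, is
\begin{equation}
-\frac{d\,\mu\,c^0}{r^{d-2}h}\,\dd r\,\dd t\ .
\end{equation}
In their notation, $c^0=\lambda\mathbf M/4$ reproduces their first--order $\eta_0$ metric in both dimensions.
Likewise, their first--order stress tensor for $\eta_1$ is $\cL_\xi T$ with
$\xi^\mu=2(b\cdot x)x^\mu-x^2b^\mu$ and $b=\lambda\mathbf B/4$. Both have the form of the term
$\frac12\cL_k$ in (\ref{bdry}), which at this order cancels against the displacement. They are what one
obtains if the real and imaginary parts of the bilinears in (\ref{real}) are interchanged.

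\section*{Conclusions}

The chiral wig of any bosonic solution of minimal gauged supergravity in four or five dimensions is the
polynomial (\ref{wig}). For Einstein seeds the real wig (\ref{realwig}) is also known in closed form with
all zero modes present, and so are its currents (\ref{bdry}) when the boundary is flat.

For charged seeds the chiral wig is equally explicit. The passage to the real wig then requires the finite
iteration of (\ref{ode1})--(\ref{ode2}), which we have not resummed because the lemma does not apply to
$F_{ab}$. We have not treated matter multiplets, nor the promotion of the zero modes to boundary fields
that is needed for fermionic hydrodynamics.

\appendix

\section{Fierz Transformations}

We show that the two lines of (\ref{drho}) vanish. The identities are algebraic, so we may use Euclidean
signature. In $D=5$ the matrix $\G_{12345}$ is $\pm1$. In $D=4$ we write $\G_*=\G_{1234}$.

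\subsection*{First line}

The two--form $\psi\otimes\psi$ is symmetric in its spinor indices. In $D=5$ its Fierz expansion
contains only $\G_{ab}$. From $\G^c\G_{ab}\G_c=\G_{ab}$ and $\G^{cd}\G_{ab}\G_{dc}=-4\G_{ab}$ we obtain,
acting on $\psi\otimes\psi$,
\begin{align}
D=5:&\qquad\G^a\otimes\G_a=1\ ,&\G^{ab}\otimes\G_{ab}&=-4\ ,\nonumber\\
D=4:&\qquad\G^a\otimes\G_a=1-\G_*\otimes\G_*\ ,&\G^{ab}\otimes\G_{ab}&=-2-2\,\G_*\otimes\G_*\ .
\label{F1}
\end{align}
The second row follows from the first by taking $\G_5=\G_*$. Stripping off $\cb$, which contracts the first
factor, the part of the first line of (\ref{drho}) proportional to $g$ is
\begin{equation}
-\tfrac14\G^{ab}\otimes\G_{ab}-\tfrac12(D-2)+\tfrac12\G^a\otimes\G_a=0\ .
\end{equation}
For the part proportional to $F$ we use $\G^{abcd}\otimes\G_{ab}=-2\,\G_e\otimes\G^{cde}$ in $D=5$, and
$\G^{abcd}\otimes\G_{ab}=-2\,\G_*\otimes\G^{cd}\G_*$ in $D=4$. That part becomes
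\begin{equation}
\tfrac14\left(1\otimes F^{bc}\G_{bc}\right)\left(\G^a\otimes\G_a+\delta_{D,4}\,\G_*\otimes\G_*-1\right)\ ,
\end{equation}
which vanishes by (\ref{F1}).

\subsection*{Second line}

For any matrix $M$ we have $\tr(M\rho_{cb}\cb\G^b)=-\cb\G^bM\rho_{cb}$. Moving $\G^b$ to the right and using
$\G^b\rho_{cb}=0$ gives the expansion
\begin{equation}
\rho_{cb}\,\cb\G^b=-\tfrac12f_{cb}\G^b+\tfrac12(\cb\G_a\rho_{bc})\G^{ab}
+\tfrac14\delta_{D,4}\,(\cb\G_{ab}\rho_{ce})\G^{abe}\ .
\end{equation}
With $Y_{abc}=\G_a\rho_{bc}+\G_b\rho_{ca}+\G_c\rho_{ab}$, the vanishing of the second bracket is then
equivalent to
\begin{equation}
\tfrac18(\cb Y_{abc})\G^{ab}+\tfrac14\delta_{D,4}\,(\cb\G_{ab}\rho_{ce})\G^{abe}=\tfrac1{4n}f^{ab}\G_{abc}\ .
\label{F2}
\end{equation}

In the rest of the argument distinct letters denote distinct values, and there are no implicit sums. The
spinors $x_{ab}=\G_{ab}\rho_{ab}$ are symmetric in $a,b$, and $\sum_bx_{ab}=0$ by the gravitino equation. Add
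these relations over a triple $\{a,b,c\}$ and subtract those over its complement. This gives
\begin{equation}
Y_{abc}=-\G_{abc}\,(x_{ab}+x_{bc}+x_{ca})=
\begin{cases}-\G_{abc}\G_{de}\,\rho_{de}\ ,&D=5\ ,\\ 0\ ,&D=4\ ,\end{cases}
\end{equation}
where $\{d,e\}$ is the complementary pair.

In $D=5$, $\G_{abc}\G_{de}$ is a number and $\G_{abc}\G_{de}\G_{ab}=-\G_{cde}$. Hence
$(\cb Y_{abc})\G_{ab}=f_{de}\G_{cde}$, and summing over pairs gives (\ref{F2}).

In $D=4$ only the second term on the left of (\ref{F2}) survives. Its component along $\G_{abc}$ is
$\frac12\cb(\G_{bc}\rho_{ca}+\G_{ca}\rho_{cb})$, which equals $\frac12f_{ab}$ because $\G_cY_{abc}=0$. Its
component along the three--index matrix not containing $c$ is proportional to $\sum_e\G_e\rho_{ce}=0$. This
again gives (\ref{F2}).

\end{document}
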